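\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tP}{\widetilde\Psi}
\newcommand{\sA}{\slashed{A}}

\begin{document}

\begin{center}
{\Large\bf The General Supersymmetric Solution of\\[1ex] Extended Topologically Massive Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm
\begin{center}{\bf Abstract}\end{center}
\begin{quotation}\noindent
We classify the supersymmetric solutions of three-dimensional $N=(1,1)$ topologically massive supergravity with $AdS$ radius $\ell$ and Chern-Simons mass $\mu$, without any ansatz. Apart from the known pp-waves with vanishing vector field, they are given by the solutions of one partial differential equation in two variables, and they depend on two free functions. We find in closed form all solutions with a null vector field, including some with a single continuous symmetry, and we prove that there are flows from squashed to round $AdS_3$. Round $AdS_3$ preserves four supercharges, the warped $AdS_3$ solutions exactly two, and every other solution exactly one. Without assuming rotational symmetry, we show that an analytic solution with a compact supersymmetric horizon is locally round or spacelike squashed $AdS_3$, unless $|\mu\ell|$ is an integer greater than two. At each of these exceptional values we exhibit a horizon with hair.
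\end{quotation}

\newpage

\section{Introduction}

Massive supergravities in three dimensions are among the few higher derivative theories in which one can hope to list all supersymmetric solutions. With minimal supersymmetry the list is known. The bilinear of a Killing spinor is then a null vector, and the solutions of topologically massive supergravity are pp-waves \cite{GPS}. The same is true in minimal massive supergravity \cite{DRS}.

With $N=(1,1)$ supersymmetry the bilinear can be timelike, and the supergravity multiplet contains a vector $A_\mu$ which the Chern-Simons term turns into a propagating field. Deger, Kaya, Samtleben and Sezgin \cite{DKSS} solved the off-shell Killing spinor equation of this theory. They then imposed the field equations on configurations in which $A_\mu$ has constant flat components, and obtained round $AdS_3$, a pp-wave and warped $AdS_3$. The same ansatz was used for the four-derivative models in \cite{ABBDO,DNS}; see \cite{OPS} for a review. For the $N=(2,0)$ theory, the timelike case was reduced in \cite{DM} to two coupled partial differential equations, which were solved under a constancy assumption. The maximally supersymmetric backgrounds of both multiplets are classified in \cite{dMF}. As far as we know, the timelike solutions of $N=(1,1)$ topologically massive supergravity have not been determined beyond the ansatz of \cite{DKSS}.

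In this paper we remove the ansatz. We show that the Einstein equation is redundant in the timelike case, and that the remaining equations reduce to
\be
\partial_\tau\Big[e^{2m\rho}\Big(\frac{\rho_{\tau\tau}}{\rho_\tau}+m\rho_\tau\Big)\Big]
+\partial_x\Big[e^{-2m\rho}\,\frac{\rho_{\tau x}}{\rho_\tau}\Big]
=\mu^2e^{2m\rho}\rho_\tau^2\,(1-m\tau\rho_\tau)(1-2m\tau\rho_\tau)
\label{master}
\ee
for a single function $\rho(\tau,x)$, where $m=1/\ell$. The general local analytic solution depends on two functions of one variable. The timelike solutions of \cite{DKSS} are those in which $\rho$ is a multiple of $\ln\tau$. Among the others we find explicit solutions with only one continuous symmetry, and flows between different vacua.

We then settle two questions for the whole solution space. The first is the amount of supersymmetry. We find that warped $AdS_3$ preserves two supercharges, and not one as stated in \cite{DKSS,DNS}, and that it is the only solution other than round $AdS_3$ with enhanced supersymmetry. The second is the existence of black holes. We prove that, for $|\mu\ell|\neq3,4,5,\dots$, an analytic solution with a compact supersymmetric horizon is locally isometric to the extremal BTZ black hole or to the self-dual squashed solution of \cite{DKSS}. None of the excluded values can be dropped. For $|\mu\ell|<1$ there is also an asymptotically $AdS_3$ black hole with a squashed near-horizon geometry, whose horizon is continuous but not smooth.

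Section~2 fixes the model and conventions, and section~3 analyzes the Killing spinor equation. Section~4 derives the general solution and some explicit families. Supersymmetry enhancement is treated in section~5 and black holes in section~6. We close with comments in section~7. The appendix derives the Einstein equation from supersymmetry.

\section{Massive Off-shell $(1,1)$ Supergravity}

The bosonic fields are the metric, a real vector $A_\mu$ and a complex scalar $Z$, with Lagrangian \cite{RvN,NG}
\begin{align}
{\cal L}_{\rm bos}={}&R-2|Z|^2+2A_\mu A^\mu+2m(Z+Z^\star)+\frac1\mu\,\varepsilon^{\mu\nu\rho}F_{\mu\nu}A_\rho\nonumber\\
&-\frac1{4\mu}\,\varepsilon^{\mu\nu\rho}\Big(R_{\mu\nu}{}^{ab}\omega_{\rho ab}+\tfrac23\,\omega_\mu^{ab}\omega_{\nu b}{}^c\omega_{\rho ca}\Big)\ .
\end{align}
We take $m=1/\ell>0$ and $\mu\neq0$, and we set $\nu=\mu\ell/2$. As in \cite{DKSS}, the signature is mostly plus, $\varepsilon^{012}=-1$ and $\gamma^a=(i\sigma^2,\sigma^3,\sigma^1)$, so that $\gamma^{ab}=\varepsilon^{abc}\gamma_c$. Vectors are identified with one-forms, and we write
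\be
(\star A)_{\mu\nu}=\varepsilon_{\mu\nu\rho}A^\rho\ ,\qquad (A\times V)_\mu=\varepsilon_{\mu\nu\rho}A^\nu V^\rho\ .
\ee
The scalar equation sets $Z=m$. The other two field equations are
\begin{align}
dA&=\mu\star A\ ,\label{vec}\\
R_{\mu\nu}+2A_\mu A_\nu+2m^2g_{\mu\nu}+\frac1\mu\,C_{\mu\nu}&=0\ ,\label{ein}
\end{align}
where $C_{\mu\nu}=\varepsilon_\mu{}^{\rho\sigma}\nabla_\rho(R_{\sigma\nu}-\frac14g_{\sigma\nu}R)$. A solution is supersymmetric if it admits a nonzero commuting Dirac spinor with
\be
\nabla_\mu\epsilon=\tfrac i2\,\sA\gamma_\mu\epsilon-\tfrac m2\,\gamma_\mu\epsilon^\star\ .
\label{kse}
\ee
The solutions of (\ref{kse}) form a real vector space, whose dimension is the number of preserved supercharges. A nonzero solution has no zeros. All equations are invariant under
\be
(A,\epsilon)\ \to\ (-A,\epsilon^\star)\ ,
\label{conj}
\ee
and we do not distinguish solutions related in this way. Sections 3 to 5 are local.

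\section{Implications of a Killing Spinor}

We use the bilinear method of \cite{Tod,GGHPR}, applied to this theory in \cite{DKSS}, in a real matrix form that shortens the later calculations. The constant spinor $\epsilon_0=e^{i\pi/4}(1,i)^T$ obeys $\gamma^0\epsilon_0=i\epsilon_0$ and $\epsilon_0^\star=-\gamma^2\epsilon_0$. Any Dirac spinor is of the form $\epsilon=\Psi\epsilon_0$ for a unique real $2\times2$ matrix $\Psi$, and (\ref{kse}) becomes
\be
\nabla_\mu\Psi=\tfrac12\,\sA\gamma_\mu\Psi\gamma^0+\tfrac m2\,\gamma_\mu\Psi\gamma^2\ .
\label{mkse}
\ee
Lorentz transformations act on $\Psi$ from the left. Let $\tP={\rm tr}\,\Psi-\Psi$ be the adjugate. This operation reverses products and sends $\gamma^a$ to $-\gamma^a$. We define the bilinears
\be
f=\Psi\tP=\det\Psi\ ,\quad \slashed K=\Psi\gamma_0\tP\ ,\quad \slashed S=\Psi\gamma_1\tP\ ,\quad \slashed T=\Psi\gamma_2\tP\ ,
\ee
and put $L=S+iT$. The vector $K$ vanishes nowhere.

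Where $f>0$, a Lorentz transformation brings $\Psi$ to $\sqrt f$ times the unit matrix. We call this the adapted frame. In it, $K=fe_0$, $S=fe_1$ and $T=fe_2$. It follows that
\begin{gather}
K^2=-f^2\ ,\qquad K\cdot L=0\ ,\qquad S\wedge T=f\star K\ ,\nonumber\\
S_\mu S_\nu+T_\mu T_\nu=K_\mu K_\nu+f^2g_{\mu\nu}\ .
\label{alg}
\end{gather}
Being polynomial in $\Psi$, these identities hold for all $f$. Differentiating the bilinears with (\ref{mkse}) gives
\begin{align}
df&=A\times K+mT\ ,\label{df}\\
\nabla_\mu K_\nu&=\varepsilon_{\mu\nu\rho}\,(fA^\rho-mS^\rho)\ ,\label{dK}\\
\nabla_\mu L_\nu&=i\,(A_\mu L_\nu+A_\nu L_\mu-g_{\mu\nu}A\cdot L)-m\,\varepsilon_{\mu\nu\rho}K^\rho+imfg_{\mu\nu}\ .\label{dL}
\end{align}
In particular $K$ is a Killing vector, and $dL=-2m\star K$. Each point of an open dense set has a neighbourhood in which $f$ vanishes either identically or nowhere.

\subsection{Null case}

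We recall this case from \cite{DKSS}. If $f\equiv0$, then (\ref{alg}) gives $L=ie^{i\theta}K$ for a real function $\theta$. The symmetric part of (\ref{dL}) becomes
\be
(\partial\theta-2A)_{(\mu}K_{\nu)}=-g_{\mu\nu}\,A\cdot K\ .
\ee
The left side has rank at most two, so $A\cdot K=0$ and $2A=d\theta$. The vector equation (\ref{vec}) then forces $A=0$, and (\ref{df}) gives $T=0$. The latter means that $\epsilon$ is real or imaginary.

We are thus in the $N=(1,0)$ or $N=(0,1)$ theory, whose general supersymmetric solution is \cite{GPS}
\be
ds^2=d\rho^2+2e^{2m\rho}du\,dv+e^{(m\pm\mu)\rho}H(u)\,du^2\ .
\label{pp}
\ee
Here $H$ is arbitrary and the sign distinguishes the two chiralities. For $\mu^2=m^2$ the last term carries an extra factor of $\rho$. Terms $du^2$ and $e^{2m\rho}du^2$ may be added, and are locally removable by a change of coordinates.

\subsection{Timelike case}

If $f\neq0$, we use (\ref{conj}) to arrange $f>0$. In the adapted frame, (\ref{mkse}) reads
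\be
d\ln f+\omega^{12}\gamma^0+\omega^{20}\gamma^1+\omega^{01}\gamma^2=\sA\slashed e\,\gamma^0+m\,\slashed e\,\gamma^2\ ,\qquad \slashed e=e^a\gamma_a\ .
\label{frame}
\ee
Its traceless part fixes the spin connection,
\be
\omega^{12}=A+me^1\ ,\quad \omega^{20}=A_0e^1+(A_1-m)e^0\ ,\quad \omega^{01}=A_0e^2+A_2e^0\ .
\label{omega}
\ee
We combine the trace of (\ref{frame}) with the torsion-free condition for (\ref{omega}). The Killing spinor equation is then equivalent to
\begin{gather}
d\ln f=A_2\,e^1+(m-A_1)\,e^2\ ,\label{s1}\\
d\Big(\frac{e^0}f\Big)=\frac{2A_0}f\,e^1\wedge e^2\ ,\qquad d(fe^1)=-2mf\,e^1\wedge e^2\ ,\qquad d(fe^2)=0\ .\label{s2}
\end{gather}
By Cartan's formula, $K$ preserves $f$ and the $e^a$. It therefore preserves the $A_a$ as well.

We show in the appendix that (\ref{kse}) and (\ref{vec}) imply the Einstein equation (\ref{ein}) wherever $f\neq0$. Only the vector equation remains to be solved.

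\section{The General Solution}

\subsection{Reduction to a single equation}

Define
\be
w=-\frac1\mu\,K\cdot A\ .
\ee
Since ${\cal L}_KA=0$, contracting (\ref{vec}) with $K$ and using (\ref{df}) gives
\be
dw=A\times K=df-mT\ .
\label{dw}
\ee
In the adapted frame $A_0=-\mu w/f$, and (\ref{vec}) is equivalent to the pair
\be
dw=f\,(A_2e^1-A_1e^2)\ ,\qquad d(A_1e^1+A_2e^2)=-(\mu A_0+2A_0^2)\,e^1\wedge e^2\ .
\label{vec2}
\ee

Equation (\ref{dw}) supplies a preferred coordinate $\tau=(f-w)/m$, with $d\tau=fe^2$. The form $fe^1$ lives on the two-dimensional space of orbits of $K$, so it equals $h\,dx$ for some functions $x$ and $h>0$. We take $K=\partial_t$ and shift $t$ to remove the $d\tau$ component of $e^0$. Then
\be
e^0=f\,(dt+B\,dx)\ ,\qquad e^1=\frac hf\,dx\ ,\qquad e^2=\frac{d\tau}f\ ,\qquad w=f-m\tau\ .
\label{dreibein}
\ee
Equation (\ref{s1}) and the first equation in (\ref{vec2}) now both say that $A_1=-w_\tau$ and $A_2=w_x/h$. The fields are therefore
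\begin{align}
ds^2&=-f^2(dt+B\,dx)^2+\frac{d\tau^2+h^2dx^2}{f^2}\ ,\label{gsol}\\
A&=-\mu w\,(dt+B\,dx)-\frac{h\,w_\tau}f\,dx+\frac{w_x}{hf}\,d\tau\ .\label{Asol}
\end{align}
What is left of (\ref{s2}) and (\ref{vec2}) is
\begin{gather}
B_\tau=\frac{2\mu\,hw}{f^4}\ ,\qquad h_\tau=\frac{2mh}f\ ,\label{Bh}\\
\partial_\tau\Big(\frac{h\,w_\tau}f\Big)+\partial_x\Big(\frac{w_x}{hf}\Big)=\frac{\mu^2\,h\,w\,(f-2w)}{f^4}\ .\label{pde}
\end{gather}
The first equation in (\ref{Bh}) gives $B$ by a quadrature, up to a function of $x$ that can be absorbed in $t$. The second is solved by
\be
h=e^{2m\rho}\ ,\qquad f=1/\rho_\tau\ ,
\label{hf}
\ee
and (\ref{pde}) turns into (\ref{master}). Every step can be reversed.

To summarize, {\em near every point of an open dense set, a supersymmetric solution is either a pp-wave (\ref{pp}) with $A=0$, or is given by (\ref{gsol}), (\ref{Asol}), (\ref{Bh}) and (\ref{hf}), where $\rho$ solves (\ref{master}) and $\rho_\tau>0$. Conversely, every such $\rho$ gives a supersymmetric solution of all the field equations.}

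The equations for $h$ and $f$ can be solved for $h_\tau$ and $f_{\tau\tau}$, and the Cauchy-Kovalevskaya theorem applies. On a line $\tau=\tau_0$ we set $h=1$ by reparametrizing $x$. Any analytic data $f(\tau_0,x)>0$ and $f_\tau(\tau_0,x)$ then determine a unique local analytic solution. The remaining freedom, namely the choice of $\tau_0$, of the origin of $x$ and of the Killing spinor, is finite dimensional. The solution space thus depends on two free functions of one variable.

We shall see in section~5 that the Killing spinor is unique up to scale when the $A_a$ are not constant. The $A_a$ are then invariant under all continuous symmetries of the solution. For generic data $A_0$ and $A_1$ are functionally independent, and $K$ generates the only continuous symmetry.

\subsection{Null vector field}

The solutions with $A\neq0$ and $A^2=0$ can be found in closed form. Write
\be
A_a=a\,(-1,\cos\chi,\sin\chi)\ ,\quad a=\frac{\mu w}f\ ,\quad \hat e^1+i\hat e^2=e^{-i\chi}(e^1+ie^2)\ .
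\ee
The first equation in (\ref{vec2}) becomes $dw=-\mu w\,\hat e^2$, so that
\be
\hat e^2=dy\ ,\qquad w=w_0\,e^{-\mu y}\ .
\ee
The second is equivalent to $d(A/w)=-A^2\star K/w^2$, which vanishes here. Hence $A=-\mu w\,du$ and $e^0=\hat e^1+f\,du$. Equation (\ref{s1}) and the first equation in (\ref{s2}) now read
\be
d\ln f=m\sin\chi\;\hat e^1+(m\cos\chi-a)\,dy\ ,\qquad d\hat e^1=-(a+m\cos\chi)\,\hat e^1\wedge dy\ .
\label{nullA}
\ee
Given these, the other two equations in (\ref{s2}) reduce to $d\chi=-m\sin\chi\,dy$.

Let $N(y)$ solve $N'=mN\cos\chi$. Then $q=N\sin\chi$ is constant. Up to a shift of $y$ and a rescaling of $N$, there are two possibilities:
\be
N=e^{\pm my}\ ,\ \ q=0\ ,\qquad\mbox{or}\qquad N=\cosh my\ ,\ \ q=\pm1\ .
\ee
By (\ref{nullA}), the form $f\hat e^1/N^2$ is closed. Calling it $dz$, we also get $d(f/N)=mq\,dz+dw/N$. The general solution with a nonzero null vector field is therefore
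\begin{gather}
ds^2=dy^2-N^2\Big[2\,du\,dz+\big(mqz+I(y)\big)^2du^2\Big]\ ,\nonumber\\
A=-\mu w_0\,e^{-\mu y}\,du\ ,\qquad I'(y)=-\mu w_0\,\frac{e^{-\mu y}}{N(y)}\ ,
\label{kundt}
\end{gather}
with volume form $N^2du\wedge dz\wedge dy$.

For $q=0$ these are pp-waves, which extend the one in \cite{DKSS} by the integration constant of $I$. For $q=\pm1$ they are Kundt spacetimes that deform the $AdS_2$ slicing of $AdS_3$; Kundt solutions without the vector field were studied in \cite{CPS}. In this case $\chi$ depends only on $y$, whereas $a$ also depends on $z$. These are explicit solutions whose only continuous symmetry is $K=\partial_u$.

\subsection{Solutions with two commuting Killing vectors}

Now let $\rho$ be independent of $x$, so that $A_2=0$. We use $\rho$ as the radial coordinate, denote $d/d\rho$ by a dot, and set
\be
p_\pm=-A_1\mp A_0\ ,\qquad Q_\pm=\frac h{f^2}\mp B\ .
\ee
Then $A^2=p_+p_-$, and the metric is
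\be
ds^2=d\rho^2-f^2\,(dt-Q_+dx)(dt+Q_-dx)\ .
\label{wall}
\ee
Equations (\ref{s1}) and (\ref{s2}) become the quadratures
\be
\dot f=\big(m+\tfrac12p_++\tfrac12p_-\big)f\ ,\qquad \dot Q_\pm=-2p_\pm\,\frac h{f^2}\ ,\qquad Q_++Q_-=\frac{2h}{f^2}\ .
\label{quad}
\ee
Equations (\ref{vec2}) give $\dot A_0=\mu A_1-(m-A_1)A_0$ and $\dot A_1=2A_0^2+\mu A_0-A_1^2-mA_1$. This is the Lotka-Volterra system
\be
\dot p_\pm=p_\pm\big(\pm\mu-m-\tfrac12p_\pm+\tfrac32p_\mp\big)\ .
\label{LV}
\ee
For the stationary axisymmetric solutions of the theory without the vector field, see \cite{EGJ}.

The ansatz of \cite{DKSS} selects the fixed points of (\ref{LV}), at which $f\propto e^{\alpha\rho}$:
\begin{center}
\begin{tabular}{c|c|l}
$(p_+,p_-)$&$\alpha$&solution\\ \hline
$(0,0)$&$m$&round $AdS_3$\\
$m\,(1+\nu,\,1-\nu)$&$2m$&warped $AdS_3$\\
$(2\mu-2m,\,0)$&$\mu$&pp-wave\\
$(0,\,-2\mu-2m)$&$-\mu$&pp-wave
\end{tabular}
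\end{center}
The branch $\alpha=\mu$ was discarded in \cite{DKSS}, but by the appendix it also solves the Einstein equation. The warped solution is
\be
e^0=e^{2m\rho}dt-\nu\,dx\ ,\quad e^1=dx\ ,\quad e^2=d\rho\ ,\qquad A_a=-m\,(\nu,1,0)\ .
\label{warped}
\ee
It is spacelike squashed for $\nu^2<1$, null warped for $\nu^2=1$ and timelike stretched for $\nu^2>1$ \cite{DKSS}.

\subsubsection*{Flows from squashed $AdS_3$}

Reversing the sign of $\mu$ exchanges $p_+$ and $p_-$, so we take $0<\mu<2m$. The Jacobian of (\ref{LV}) at the squashed point has trace $-m$ and determinant $-2m^2(1-\nu^2)$. This point is a saddle, with unstable eigenvalue
\be
\lambda=\frac m2\Big(\sqrt{9-8\nu^2}-1\Big)\ .
\label{lambda}
\ee
The off-diagonal entries $\frac32p_\pm$ of the Jacobian are positive throughout the quadrant $p_\pm>0$. The two components of the unstable eigenvector therefore have the same sign, and one branch of the unstable manifold starts with $\dot p_\pm<0$. The velocity $(\dot p_+,\dot p_-)$ solves the linearized equations, so the same positivity keeps both of its components negative. The orbit cannot cross the invariant axes. Hence it exists for all $\rho$ and decreases to another fixed point in the closed quadrant.

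For $\mu\le m$ the only such point is the origin. For $\mu>m$ the origin is excluded, because $\dot p_+>0$ near it. We conclude that {\em there is a supersymmetric flow from spacelike squashed $AdS_3$ at $\rho=-\infty$ to the round $AdS_3$ fixed point if $|\mu\ell|\le1$, and to the pp-wave with $\alpha=|\mu|$ if $1<|\mu\ell|<2$.} By (\ref{omega}), the curvature and its covariant derivatives have frame components polynomial in $p_\pm$. All polynomial curvature invariants are thus bounded along the flow.

\section{Supersymmetry Enhancement}

Let $\Psi_1$ and $\Psi_2$ be Killing spinors. We define a vector $V$ and three scalars $U_a$ by
\be
2\slashed V=\Psi_2\tP_1-\Psi_1\tP_2\ ,\qquad 2U_a\gamma^a=\tP_1\Psi_2-\tP_2\Psi_1\ .
\ee
Using (\ref{mkse}) together with $\tP_{[1}\gamma_\mu\Psi_{2]}=V_\mu$ and $\Psi_{[2}\gamma^a\tP_{1]}=U^a$, we obtain the closed system
\begin{gather}
dU_0=-A\times V\ ,\qquad dU_1=-U_2\,A\ ,\qquad dU_2=U_1A+mV\ ,\label{U}\\
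\nabla_\mu V_\nu=-U_0\,\varepsilon_{\mu\nu\rho}A^\rho+m\,U_2\,g_{\mu\nu}\ .\label{V}
\end{gather}

Consider first a region where $A\neq0$. With (\ref{vec}), the conditions $d^2U_2=0$ and $d^2U_1=0$ give
\be
2m\,U_0=\mu\,U_1\ ,\qquad m\,A\times V=-\mu\,U_2\,A\ .
\label{Uint}
\ee
Differentiating the first relation gives $2m\,A\times V=\mu\,U_2A$. Comparison with the second shows that $U_2=0$. It follows that $U_1$ is constant, $U_0=\nu U_1$ and $mV=-U_1A$.

By section~3.1, a nonzero $\Psi_1$ is timelike on a dense subset of the region, and in its adapted frame $V_a=U_a$. If $U_1=0$, all the $U_a$ vanish. Then $\Psi_2$ is proportional to $\Psi_1$ at a point, and hence everywhere. So the linear functional $\Psi_2\mapsto U_1$ has a one-dimensional kernel, and there are at most two Killing spinors. If there are two, then $U_1\neq0$ and
\be
A_a=-m\,U_a/U_1=-m\,(\nu,1,0)\ .
\ee
This gives $w=f/2$ and $w_\tau=m$, hence $f=2m\tau$, which is the warped solution (\ref{warped}).

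Conversely, (\ref{warped}) does have a second Killing spinor. For $\Psi=\sqrt f\,X$, equations (\ref{mkse}) and (\ref{frame}) give
\be
dX=\tfrac12\,\sA\slashed e\,[X,\gamma^0]+\tfrac m2\,\slashed e\,[X,\gamma^2]\ .
\label{X}
\ee
Let $Y=\nu\gamma^0+\gamma^1$, so that $\sA=-mY$, and take
\be
X=2mt+e^{-2m\rho}\,Y\ .
\label{second}
\ee
Since $[Y,\gamma^0]=2\gamma^2$ and $[Y,\gamma^2]=2Y\gamma^2$, the right side of (\ref{X}) is
\be
m\,e^{-2m\rho}\,[\slashed e,Y]\,\gamma^2=2m\,e^{-2m\rho}\,(e^0+\nu e^1-Ye^2)=dX\ ,
\ee
as required.

It remains to treat $A=0$. Here the integrability condition (\ref{I1}) reduces to
\be
P_{\mu\nu}\gamma^\nu\epsilon=0\ ,\qquad P_{\mu\nu}=R_{\mu\nu}+2m^2g_{\mu\nu}\ .
\label{P}
\ee
If $P_{\mu\nu}=0$, the solution is round $AdS_3$ and has four Killing spinors. Otherwise (\ref{P}) makes all Killing spinors complex multiples of one real spinor, so they are all null. By section~3.1 each of them is then real or imaginary, and they span only one real dimension.

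Thus {\em a supersymmetric solution preserves four supercharges if it is round $AdS_3$ with $A=0$, two if it is the warped solution (\ref{warped}), and one in all other cases.} This corrects the counting in the appendix of \cite{DKSS}, which was taken over in \cite{DNS}.

\section{Extremal Black Holes}

By a compact supersymmetric horizon we mean a null hypersurface whose generators are orbits of $K$ and whose cross section is a circle. We assume that the fields and the Killing spinor are real analytic near it. We make no assumption about further symmetries or about asymptotics. Following \cite{Reall}, we write the bilinears in Gaussian null coordinates. We then expand in the transverse direction, in the spirit of \cite{LL2,KL}.

\subsection{Horizon data}

The horizon is at $r=0$, with $K=\partial_v$ and
\be
ds^2=-f^2dv^2+2\,dv\,n+\Gamma^2d\phi^2\ ,\qquad n=dr+r\beta\,d\phi\ .
\label{gnc}
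\ee
All functions are independent of $v$ and periodic in $\phi$. At $r=0$ we have $f=0$ and $\Gamma=1$. We orient $\phi$ so that $\star K=\Gamma d\phi\wedge n$, and define
\be
D=\Gamma^{-1}(\partial_\phi-r\beta\,\partial_r)\ ,\qquad \kappa=\Gamma^{-1}\partial_r(r\beta)\ ,
\ee
so that $dn=-\kappa\star K$. The identities (\ref{alg}) imply that
\be
L=e^{i\theta}\,(f\,\Gamma d\phi+i\,n)
\ee
for an angle $\theta$, which is periodic modulo $2\pi$. The vector $\partial_r$ is null and geodesic, so the $rr$ component of (\ref{dL}) gives $A_r=\frac12\theta_r$. The $r$ component of $dw=A\times K$ fixes the remaining component of $A$:
\be
A=-\mu w\,dv+\tfrac12\theta_r\,n-w_r\,\Gamma d\phi\ .
\label{Ahor}
\ee
The rest of (\ref{dw}), the equation $dL=-2m\star K$ and the $r\phi$ component of (\ref{vec}) give
\begin{align}
f_r&=w_r+m\cos\theta\ ,\label{h1}\\
Df&=Dw+mf\sin\theta\ ,\label{h2}\\
Dw+\mu w&=\tfrac12f^2\theta_r\ ,\label{h3}\\
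D\theta+\Gamma^{-1}(\Gamma f)_r&=2m\cos\theta\ ,\label{h4}\\
\kappa+f\theta_r&=-2m\sin\theta\ ,\label{h5}\\
\Gamma^{-1}(\Gamma w_r)_r&=\tfrac12(\mu+\kappa-D)\,\theta_r\ .\label{h6}
\end{align}
These equations hold whether or not $f$ vanishes away from the horizon.

From now on a numerical subscript denotes a Taylor coefficient in $r$, and a prime denotes $\partial_\phi$. At $r=0$, equation (\ref{h3}) reads $w_0'=-\mu w_0$, so $w_0=0$ by periodicity. Equation (\ref{h5}) gives $\beta_0=-2m\sin\theta_0$. Equations (\ref{h1}), (\ref{h4}) and the next order of (\ref{h3}) give $f_1=w_1+m\cos\theta_0$ and the autonomous system
\be
\theta_0'=m\cos\theta_0-w_1\ ,\qquad w_1'=-(\mu+2m\sin\theta_0)\,w_1\ .
\label{hsys}
\ee
The function $w_1$ vanishes either identically or nowhere. In the first case, periodicity forces $\cos\theta_0=0$.

In the second case we set $\zeta=|w_1|^{-1/2}$. It follows from (\ref{hsys}) that
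\be
(\zeta f_1)'=\tfrac12\,\mu\,\zeta\,\theta_0'\ ,\qquad\mbox{and so}\qquad \oint\zeta\,d\theta_0=0\ .
\ee
A nonconstant periodic solution of (\ref{hsys}) would trace a simple closed curve in the plane with polar coordinates $(\sqrt\zeta,\theta_0)$. The integral would then be a nonzero multiple of the enclosed area. The solution must therefore be constant. We are left with two types of horizon:
\begin{align}
\mbox{round:}\quad&\cos\theta_0=0\ ,\quad w_1=f_1=0\ ,\quad\beta_0=\pm2m\ ,\label{typeI}\\
\mbox{squashed:}\quad&\sin\theta_0=-\nu\ ,\quad f_1=2w_1=2m\cos\theta_0\neq0\ ,\quad\beta_0=\mu\ .\label{typeII}
\end{align}
The second type requires $|\mu\ell|<2$.

\subsection{Uniqueness}

\subsubsection*{Round horizons}

Suppose that $f$ and $w$ do not both vanish identically. Let $k\ge2$ be the lowest order at which either of them appears. Equation (\ref{h3}) gives
\be
w_k'=(k\beta_0-\mu)\,w_k\ ,
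\ee
so $w_k=0$ unless $|\mu\ell|=2k$. If $w_k=0$, then (\ref{h2}) gives $f_k'=(k-\frac12)\beta_0f_k$. Hence $f_k=0$ as well, which is a contradiction. Thus $f\equiv0$ unless $|\mu\ell|=4,6,8,\dots$

We are then in the null case, with $A=0$, $\kappa=\beta_0$ and $\nabla_\mu K_\nu=-\frac\kappa2\varepsilon_{\mu\nu\rho}K^\rho$. Equation (\ref{P}) implies $P_{\mu\nu}=PK_\mu K_\nu$ for a function $P$. The Cotton tensor is $C_{\mu\nu}=(\frac32\kappa P-DP)K_\mu K_\nu$, and the Einstein equation becomes
\be
DP=\big(\mu+\tfrac32\beta_0\big)P\ .
\ee
The lowest nonzero coefficient $P_j$ would satisfy $P_j'=\big(\mu+(j+\frac32)\beta_0\big)P_j$. This is incompatible with periodicity unless $|\mu\ell|=2j+3$. Away from these values, $P\equiv0$ and the solution is locally round $AdS_3$.

\subsubsection*{Squashed horizons}

On a squashed horizon $A$ is tangent to the horizon and spacelike. We may therefore choose the transverse null direction $\partial_r$ orthogonal to $A$, which sets $\theta_1=0$. This choice is periodic and invariant under $K$. It may make $v$ multivalued, but none of our functions depends on $v$.

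We set $m=1$ and $c=\cos\theta_0$, and argue by induction on $j\ge1$. Suppose that, up to higher orders in $r$,
\begin{gather}
\Gamma=1+r^j\hat\Gamma\ ,\qquad \beta=\mu+r^j\hat\beta\ ,\qquad\theta=\theta_0+r^j\hat\theta\ ,\nonumber\\
w=cr\,(1+r^j\hat w)\ ,\qquad f=2cr\,(1+r^j\hat f)\ ,
\end{gather}
where the hatted functions depend on $\phi$. For $j=1$ this is (\ref{typeII}). With $\Delta=\partial_\phi-j\mu$, the leading terms of (\ref{h1}) and (\ref{h3})--(\ref{h6}) are, in that order,
\begin{align}
2c\,(j+1)(2\hat f-\hat w)&=\mu\,\hat\theta\ ,\nonumber\\
\Delta\hat w-\hat\beta+\mu\,\hat\Gamma&=2cj\,\hat\theta\ ,\nonumber\\
(\Delta-\mu)\,\hat\theta+2c\,\big[(j+1)\hat f+j\,\hat\Gamma\big]&=0\ ,\nonumber\\
(j+1)(\hat\beta+2c\,\hat\theta)&=\mu\,\hat\Gamma\ ,\nonumber\\
(\Delta-\mu)\,\hat\theta+2c\,\big[(j+1)\hat w+\hat\Gamma\big]&=0\ .
\label{lin}
\end{align}
The fourth equation determines $\hat\beta$. The first, together with the difference of the third and fifth, gives
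\be
(j+1)\hat f=\frac{\mu\hat\theta}{2c}+(j-1)\hat\Gamma\ ,\qquad (j+1)\hat w=\frac{\mu\hat\theta}{2c}+2(j-1)\hat\Gamma\ .
\ee
The two remaining equations become
\be
\Delta\hat\theta=-2c\,(2j-1)\,\hat\Gamma\ ,\qquad (j-1)\Big[(2\Delta-\mu)\,\hat\Gamma-2c\,(j+1)\,\hat\theta\Big]=0\ .
\ee
For $j=1$ our choice of coordinates gives $\hat\theta=0$, and hence $\hat\Gamma=0$. For $j\ge2$ we obtain
\be
\Big[\Delta(2\Delta-\mu)+4c^2(j+1)(2j-1)\Big]\hat\Gamma=0\ .
\ee
On a Fourier mode $e^{is\phi}$ the bracket has imaginary part $-(4j+1)\mu s$, which vanishes only for $s=0$. For $s=0$ the bracket is positive. So $\hat\Gamma=0$, and then $\hat\theta=0$.

In both cases all hatted functions vanish, which completes the induction. By analyticity, and with $m$ restored, the solution is
\be
ds^2=-4m^2r^2dv^2+2\,dv\,dr+(d\phi+\mu r\,dv)^2\ ,\qquad A=-mc\,(d\phi+\mu r\,dv)\ .
\ee
This is spacelike squashed $AdS_3$, in the form of the self-dual solution of \cite{DKSS}.

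To summarize, {\em if $|\mu\ell|$ is not an integer greater than two, an analytic solution with a compact supersymmetric horizon is locally either round $AdS_3$ with $A=0$, or spacelike squashed $AdS_3$. The second possibility occurs only for $|\mu\ell|<2$.} In the first case we can apply the theorem of Li and Lucietti \cite{LL1}. It states that a three-dimensional Einstein metric with negative cosmological constant and a compact degenerate Killing horizon is related to the extremal BTZ black hole, or to its near-horizon geometry, by a possibly large diffeomorphism.

\subsection{Horizons with hair}

We now show that neither the restriction on $\mu\ell$ nor the regularity assumption can be omitted. Consider a metric $d\rho^2+g_{tt}dt^2+2g_{tx}dt\,dx+\Gamma^2dx^2$ that depends only on $\rho$ and has determinant $-h^2=-e^{4m\rho}$. Let $x$ be periodic. The substitution
\be
dr=\frac{dh}{2m\Gamma}\ ,\qquad dv=dt+\frac\Gamma h\,d\rho\ ,\qquad d\phi=dx-\frac{g_{tx}}{\Gamma h}\,d\rho
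\label{ingoing}
\ee
brings it to the form (\ref{gnc}), with $r\beta=g_{tx}$. There is an analytic horizon at $h=0$ if $f/h$, $g_{tx}/h$ and $\Gamma$ are analytic in $h$ and $\Gamma(0)>0$.

For odd $|\mu\ell|\ge3$, take the pp-wave of section~3.1 with
\be
g_{tt}=0\ ,\qquad g_{tx}=h\ ,\qquad\Gamma^2=1+H\,h^{(1+|\mu\ell|)/2}\ ,
\ee
where $H\neq0$ is a constant. It has an analytic horizon and is not of constant curvature.

For $\mu\ell=2k\ge4$, consider the fixed point $(2\mu-2m,0)$ of (\ref{LV}); for negative $\mu$, exchange $p_\pm$. It is a saddle with eigenvalues $m-\mu$ and $2\mu-4m$. Its unstable manifold is parametrized analytically by $e^{(2\mu-4m)\rho}=h^{2k-2}$, and we take the branch with $p_->0$. By (\ref{quad}), $f/h^k$ is a positive analytic function of $h^{2k-2}$ near $h=0$, and so is
\be
-h^2\,\frac{dQ_-}{dh}=\frac{h^2p_-}{mf^2}\ .
\ee
Since $2k-2\ge2$, the integration produces no logarithm, and $hQ_-$ is analytic and positive at $h=0$. The same then holds for $g_{tx}/h=1-f^2Q_-/h$ and for $\Gamma^2=(2h-f^2Q_-)\,Q_-$. The vector field is analytic by (\ref{Ahor}) and (\ref{h1}), and the Killing spinor extends as a solution of the linear equation (\ref{kse}). This is an analytic round horizon, outside of which $A^2=p_+p_->0$.

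Finally, consider the flow of section~4.3 for $|\mu\ell|<1$. At large $\rho$ the $p_\pm$ decay exponentially, so $h/f^2$ and $Q_\pm$ have finite limits. We use the integration constants to set $Q_\pm(\infty)=1$. Then
\be
e^{-2m\rho}(ds^2-d\rho^2)\to-dt^2+dx^2\ ,
\ee
and the solution is asymptotically $AdS_3$, although with slower falloff than BTZ. By (\ref{quad}) the $Q_\pm$ are decreasing, so $\Gamma^2=f^2Q_+Q_->0$ everywhere. Hence $t$ is a time function, and $x$ can be made periodic without creating closed causal curves.

As $\rho\to-\infty$, the ratio $f/h$ tends to a positive constant and $f^2Q_\pm/h\to1\pm\nu$. Thus $\Gamma$ has a positive limit, and in the coordinates (\ref{ingoing}) the metric extends continuously to a squashed horizon of finite length. However, the curvature scalar $R=-6m^2-2p_+p_-$ approaches its horizon value as $r^{\lambda/2m}$, and $0<\lambda/2m<\frac12$ by (\ref{lambda}). Since $r$ is an affine parameter, there is no smooth extension, in agreement with section~6.2. Similar nonsmooth extremal horizons are common in higher-dimensional $AdS$ \cite{HKS}.

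\section{Comments}

We have reduced the timelike supersymmetric solutions of $N=(1,1)$ topologically massive supergravity to the single equation (\ref{master}). The solutions of \cite{DKSS} are isolated points in an infinite-dimensional space. They are nevertheless distinguished: warped $AdS_3$ is the only half-supersymmetric solution, and for $|\mu\ell|<2$ its self-dual quotient is locally the only analytic solution with a compact supersymmetric horizon and a nonzero vector field.

We have not integrated (\ref{master}) in closed form in general. At the exceptional integer values of $\mu\ell$ we have given examples of hairy horizons, but not a classification. It would also be useful to weaken analyticity to smoothness in section~6.2, which would require a unique continuation theorem at the horizon.

Some of our results use only the Killing spinor equation with constant $Z$. This is true of (\ref{s1}), (\ref{s2}) and (\ref{U}), (\ref{V}), and of the second Killing spinor (\ref{second}), which exists for any value of $\nu$ in (\ref{warped}). The corresponding warped solutions of the four-derivative models \cite{ABBDO,DNS} therefore also preserve at least two supercharges. In those models the vector equation is of higher order, and finding the analogue of (\ref{master}) is an open problem.

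\appendix

\section{Integrability of the Killing spinor equation}

Deducing the Einstein equation from a timelike Killing spinor is standard in two-derivative supergravity \cite{GGHPR}. Here we need a second integrability condition, which produces the Cotton tensor. Let $F^\mu=\varepsilon^{\mu\nu\rho}\nabla_\nu A_\rho$, so that (\ref{vec}) reads $F_\mu=-\mu A_\mu$. Let $G_{\mu\nu}$ be the Einstein tensor and ${\cal S}_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$. We use the identities
\begin{gather}
\varepsilon_\rho{}^{\mu\nu}\nabla_\mu\nabla_\nu\epsilon=\tfrac12G_{\rho\sigma}\gamma^\sigma\epsilon\ ,\qquad
\varepsilon_\rho{}^{\mu\nu}\gamma_\nu\gamma^\lambda{\cal S}_{\mu\lambda}=-G_{\rho\sigma}\gamma^\sigma\ ,\nonumber\\
\varepsilon_\rho{}^{\mu\nu}\gamma_\nu\gamma_\mu=2\gamma_\rho\ ,\qquad
\varepsilon_\rho{}^{\mu\nu}\gamma_\nu\slashed V\gamma_\mu=-2V_\rho\ ,\nonumber\\
\varepsilon_\rho{}^{\mu\nu}\nabla_\mu\slashed V\gamma_\nu=(\nabla\times V)_\rho-\gamma_\rho\nabla\cdot V+\slashed\nabla V_\rho\ ,
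\label{ids}
\end{gather}
where $V$ is any vector and $\slashed\nabla V_\rho=\gamma^\sigma\nabla_\sigma V_\rho$.

The curl of (\ref{kse}) is
\begin{align}
(G_{\rho\sigma}-m^2g_{\rho\sigma}-A_\rho A_\sigma)\,\gamma^\sigma\epsilon={}&i\,(F_\rho+\slashed\nabla A_\rho-\gamma_\rho\nabla\cdot A)\,\epsilon\nonumber\\
&-im\,(A_\rho+\sA\gamma_\rho)\,\epsilon^\star\ .
\label{I1}
\end{align}
Contracting with $\gamma^\rho$ gives $(R+6m^2+2A^2-4i\nabla\cdot A)\,\epsilon=0$. We thus recover the conditions \cite{DKSS}
\be
R=-6m^2-2A^2\ ,\qquad\nabla\cdot A=0\ .
\label{trace}
\ee

Next we write (\ref{kse}) as a charged conformal Killing spinor equation, of the type studied in \cite{HTZ}:
\be
{\cal D}_\mu\epsilon=\gamma_\mu\eta\ ,\qquad{\cal D}_\mu=\nabla_\mu-iA_\mu\ ,\qquad\eta=-\tfrac i2\sA\epsilon-\tfrac m2\epsilon^\star\ .
\ee
Its curl is $\varepsilon_\rho{}^{\mu\nu}\gamma_\nu{\cal D}_\mu\eta=\frac12G_{\rho\sigma}\gamma^\sigma\epsilon-iF_\rho\epsilon$. The algebraic operator acting on ${\cal D}_\mu\eta$ is invertible, and (\ref{ids}) shows that the solution is
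\be
{\cal D}_\mu\eta=-\tfrac12{\cal S}_{\mu\nu}\gamma^\nu\epsilon+\tfrac i2\slashed F\gamma_\mu\epsilon\ .
\ee
We take the curl once more. The terms $G_{\rho\sigma}\gamma^\sigma\eta$ cancel and $\nabla\cdot F=0$, which leaves
\be
C_{\rho\sigma}\gamma^\sigma\epsilon=i\,\big((\nabla\times F)_\rho+\slashed\nabla F_\rho\big)\epsilon+2i\,(F_\rho+\slashed F\gamma_\rho)\,\eta\ .
\ee
Now we impose $F=-\mu A$ and use $(A_\rho+\sA\gamma_\rho)\sA=3A_\rho\sA-A^2\gamma_\rho$, to find
\begin{align}
\frac1\mu\,C_{\rho\sigma}\gamma^\sigma\epsilon={}&-i\,(F_\rho+\slashed\nabla A_\rho)\,\epsilon+im\,(A_\rho+\sA\gamma_\rho)\,\epsilon^\star\nonumber\\
&-(3A_\rho\sA-A^2\gamma_\rho)\,\epsilon\ .
\label{I2}
\end{align}
Adding (\ref{I1}) and (\ref{I2}), and using (\ref{trace}), we arrive at
\be
\Big(R_{\rho\sigma}+2A_\rho A_\sigma+2m^2g_{\rho\sigma}+\frac1\mu\,C_{\rho\sigma}\Big)\gamma^\sigma\epsilon=0\ .
\ee
For each $\rho$ the matrix acting on $\epsilon$ is real, so it annihilates $\Psi$. Where $f=\det\Psi\neq0$ it must vanish, and this is the Einstein equation (\ref{ein}).

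\end{document}
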